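\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newcommand{\FF}{\mathbb F}
\newcommand{\QQ}{\mathbb Q}
\newcommand{\GG}{\mathbf G}
\newcommand{\bA}{\mathbf A}
\newcommand{\tA}{\widetilde{\mathbf A}}
\newcommand{\bb}{\mathfrak b}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Ind}{\operatorname{Ind}}
\newcommand{\End}{\operatorname{End}}
\newcommand{\pmin}{\varphi_{\min}}

\begin{document}

\title[Irreducible restrictions for $G_2(q)$]
{Irreducible restrictions of representations of groups with socle
$G_2(q)$ to arbitrary subgroups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an almost simple group with socle $G_2(q)$, $q=p^n\geq5$,
and let $V$ be a $G$-module on which the socle is absolutely
irreducible. We find all subgroups of $G$ that are irreducible on $V$,
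over every field of characteristic different from $p$ and over
algebraically closed fields of characteristic $p$. In cross
characteristic the known examples are joined by a family governed by
the primality of $q^2\pm q+1$, and by one parabolic subgroup of
$G_2(8).3$.
\end{abstract}

\maketitle

\section{Introduction}

Let $S=G_2(q)$, where $q=p^n$ for a prime $p$, and let
$S\leq G\leq\Aut(S)$. Let $V$ be a $G$-module over a field $k$ of
characteristic $\ell\geq0$ such that $V|_S$ is absolutely irreducible.
Our aim is to list the subgroups $H\leq G$ for which $V|_H$ is
irreducible. Replacing $G$ by $HS$, we may assume that $G=HS$. The
question comes from Aschbacher's description \cite{A1} of the maximal
subgroups of classical groups; see \cite[Problem 1]{NT}.

Nguyen \cite[Theorem 1.1]{N} answered it for $q\geq5$ under four
hypotheses: $G=S$, $H$ is maximal, $k$ is algebraically closed, and
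$\ell\neq p$. He attributes the complex case to Saxl. Subgroups of Lie
type in characteristic $p$ had been studied by Seitz \cite{Se}. Our
first theorem removes the first three hypotheses.

We write $SL_3^+=SL_3$ and $SL_3^-=SU_3$, and $L=SL_3^\epsilon(q)$
denotes the derived subgroup of a maximal subgroup
$SL_3^\epsilon(q){:}2$ of $S$. As in \cite{N}, $P_a$ is the normalizer
of a long root subgroup, $P_b$ is a maximal parabolic subgroup of the
other type, and $X_{19}$, $\overline{X_{19}}$ are the two complex
irreducible characters of degree $D=q(q^2-1)^2/3$.

\begin{theorem}\label{main}
Let $q\geq5$ and let $k$ be any field of characteristic $\ell\neq p$.
Let $V$ be a $kG$-module such that $V|_S$ is absolutely irreducible,
with Brauer character $\varphi$ of degree greater than $1$. Let $H<G$
with $G=HS$. Then $V|_H$ is irreducible exactly in the following cases.
\begin{enumerate}
\item[(i)] $L\leq H\leq N_G(L)$, where $L=SL_3^\epsilon(q)$ and
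$q\equiv-\epsilon\pmod 3$, and $\varphi$ is the nontrivial irreducible
Brauer character of least degree.
\item[(ii)] $L\leq H\leq N_G(L)$, where $L=SL_3^\epsilon(q)$ and
$r=q^2+\epsilon q+1$ is a prime different from $\ell$; $\varphi$ is
the reduction of $X_{19}$ or $\overline{X_{19}}$; and
$$\operatorname{lcm}\bigl(|N_H(R):C_H(R)|,\ [k(\zeta_r):k]\bigr)=r-1,$$
where $R\leq L$ has order $r$ and $\zeta_r$ is a primitive $r$th root
of unity.
\item[(iii)] $G=G_2(8).3$, $H$ is conjugate to $N_G(P_b)$, and
$\varphi$ is the reduction of $X_{19}$ or $\overline{X_{19}}$, of
degree $10584$.
\end{enumerate}
The restriction is absolutely irreducible in {\rm(i)} and {\rm(iii)},
but not in {\rm(ii)}.
\end{theorem}

The examples in (i) come from \cite{N}. Case (ii) occurs with
$k=\QQ(\sqrt{-3})$ and $H=L$ whenever $r$ is prime, for instance for
$q=5,7,8,9,13,16,17$. It occurs over finite fields too: $SL_3(5)$ is
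irreducible on the $960$-dimensional $\FF_{13}G_2(5)$-modules.

Next we remove the hypothesis $\ell\neq p$. Let $K=\overline{\FF}_p$
and $\GG=G_2(K)$. Let $\tau$ be the $p$-power Frobenius map if
$p\neq3$, and the special isogeny whose square is that map if $p=3$.
The fixed point groups $\GG_m$ of the powers $\tau^m$ are the groups
$G_2(q)$ and ${}^2G_2(q)$. Call an irreducible $\GG$-module
\emph{basic} if its highest weight is nonzero and restricted and, for
$p=3$, is $\omega_1$ or $2\omega_1$. Here $\Lambda=L(\omega_1)$ is the
module of dimension $7$ ($6$ if $p=2$). By \cite{St}, a nontrivial
irreducible rational module is uniquely of the form
\begin{equation}\label{tensor}
V=\bigotimes_{i\in I}V_i^{[i]},
\end{equation}
where each $V_i$ is basic and $[i]$ denotes the twist by $\tau^i$. The
irreducible $K\GG_m$-modules are those with
$I\subseteq\{0,\dots,m-1\}$. As $\tau$ is bijective, we may assume
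$0\in I$. Let $\bA$ denote a subgroup $SL_3(K)$ generated by long root
subgroups and, for $p=3$, let $\tA$ denote one generated by short root
subgroups.

\begin{theorem}\label{defining}
Let $H$ be a finite subgroup of $\GG$ and let $V$ be as in
\eqref{tensor}, with $0\in I$. Then $V|_H$ is irreducible if and only
if $\Lambda|_H$ is irreducible and $(H,V)$ appears in Table I.
\end{theorem}

\begin{center}
{\sc Table I.} Irreducible restrictions in characteristic $p$

\smallskip\small
\begin{tabular}{|r|l|c|l|}\hline
&$H$&$p$&$V$\\\hline
1&a conjugate of $\GG_m$&any&the $i\in I$ distinct mod $m$\\
2&$L_2(p^e)$, $PGL_2(p^e)$&$\geq7$&all $V_i=\Lambda$, the $i$ distinct mod $e$\\
3&$H\leq\tA.2$, $H\cap\tA=SL_3^\pm(3^e)$&$3$&the $i$ even and distinct mod $2e$\\
4&$H\leq\bA.2$&$2$&$\Lambda$\\\hline
5&$PGL_2(7)$&any&$\Lambda$\\
6&$2^3{:}7$, $2^3{:}7{:}3$, $L_2(7)$, $L_2(8)$&odd&$\Lambda$\\
7&$2^3\cdot L_3(2)$&odd&$\Lambda$; $14$ if $p\neq3$\\
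8&$L_2(13)$&$\neq13$&$\Lambda$; $14$ if $p\neq3$\\
9&$U_3(3)$&$\neq3$&$\Lambda$, $14$; $L(2\omega_1)$ if $p\neq2$\\
10&$G_2(2)$&$\geq5$&$\Lambda$, $14$, $L(2\omega_1)$; $64$ if $p\neq7$\\
11&$J_1$&$11$&$7$, $14$, $27$, $64$, $77$, $77'$\\
12&$J_2$&$2$&$6$, $14$, $64$; and, for odd $i$,\\
&&&$6\otimes6^{[i]}$, $6\otimes14^{[i]}$, $14\otimes6^{[i]}$\\\hline
\end{tabular}
\end{center}

\smallskip
In the last column, a number stands for a basic module of that
dimension. Outer automorphisms add just one family.

\begin{theorem}\label{auto}
Let $q\geq3$, let $V$ be a $KG$-module of dimension greater than $1$
that is irreducible over $S$, and let $G=HS$. Then $V$ is irreducible
over $H$ but reducible over $H\cap S$ if and only if $p=2$, $|G:S|=2$,
$\dim V=36$, and $H=SU_3(q_0).4$ is the normalizer in $G$ of a subgroup
$SU_3(q_0)\leq SU_3(q)$, where $q$ is an odd power of $q_0$.
\end{theorem}

The positive-dimensional counterparts of rows 2--4 are due to Testerman
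\cite{T} and Ghandour \cite{Gh}; for the minimal and adjoint modules
see also \cite{LS}. The subgroups in Table I are known from
\cite{A2,CW,Cp,K}. What is new in Theorem \ref{defining} is the
complete list of pairs $(H,V)$. We do not treat $q\leq4$ in cross
characteristic, or restrictions in characteristic $p$ that are
irreducible without being absolutely irreducible.

Over an arbitrary field the bound $\dim V\leq\sqrt{|H|}$, on which
\cite{N} relies, is false. We replace it by counting the linear
characters of the unipotent radical of $P_a$ that occur in $V$. These
are indexed by binary cubic forms, as in the work of Gan, Gross and
Savin \cite{GGS}.

General lemmata are in \S2, and the counting is set up in \S3. We prove
Theorem \ref{main} in \S4. Rows 5--12 of Table I are verified in \S5,
and \S6 contains the proofs of Theorems \ref{defining} and \ref{auto}.

\section{Preliminaries}

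Let $\FF$ be an algebraic closure of $k$. We write $V^X$ for the fixed
space of a group $X$, and $\widehat\chi$ for the reduction modulo
$\ell$ of a complex character $\chi$. The first lemma collects standard
facts from Clifford theory and Galois descent.

\begin{lemma}\label{clifford}
Let $V$ be an irreducible $kM$-module, $W=V\otimes_k\FF$ and
$X\unlhd M$.
\begin{enumerate}
\item[(i)] $W|_X$ is semisimple, and its constituents are conjugate
under $M\times\Aut(\FF/k)$. In particular, $V^X$ is $0$ or $V$.
\item[(ii)] $V|_X$ is a sum of at most $|M:X|$ irreducible modules of
equal dimension. Their number divides $|M:X|$ if $M/X$ is a $2$-group,
or if $M/X$ is cyclic and $k=\FF$.
\item[(iii)] If $\ell>0$, then the $\FF M$-module $W$ is
multiplicity-free.
\end{enumerate}
\end{lemma}

Let $\bb(X)$ be the largest dimension of an irreducible $\QQ X$-module.
Filtering $\mathbb ZX$ by irreducible lattices shows that $\bb(X)$
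bounds the dimension of every irreducible $kX$-module, for every field
$k$. For $Y\leq X$ we have $\bb(Y)\leq\bb(X)\leq|X:Y|\,\bb(Y)$.

\begin{lemma}\label{bounds}
\begin{enumerate}
\item[(i)] $\bb(GL_2(s))\leq s^2(s-1)/2$, and
$\bb(PGL_2(s))\leq s(s+1)/2$.
\item[(ii)] $\bb(X)\leq120$ for $X=L_2(8)$, $L_2(13)$, $G_2(2)$,
$2^3\cdot L_3(2)$, and $\bb(J_1)\leq720$.
\item[(iii)] $\bb({}^2G_2(q))<\sqrt2\,q^3(q-2)$ for $q\geq27$.
\end{enumerate}
\end{lemma}

\begin{proof}
An irreducible character $\theta$ with $c$ Galois conjugates and Schur
index $m$ gives a rational module of dimension $mc\,\theta(1)$. Each
nonlinear irreducible character of $GL_2(s)$ occurs once in the
Gelfand--Graev representation, which is defined over $\QQ$. Hence
$m=1$, and (i) follows from the character table.

In general $\QQ(\theta)$ contains a primitive $m$th root of unity
\cite{BS}, so $m\leq2$ for real $\theta$. Together with the character
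tables, this gives (ii).

For $X={}^2G_2(q)$ we use \cite{W}. The nonreal characters have values
in $\QQ(\sqrt{-3})$ and degree less than $q^{5/2}$, so they satisfy
the bound. At most $(q-3)/2$ irreducible characters have any given
degree. So for real $\theta$,
$$mc\,\theta(1)\leq2\sqrt{c|X|}\leq\sqrt{2(q-3)(q-1)q^3(q^3+1)}
<\sqrt2\,q^3(q-2).\qedhere$$
\end{proof}

\begin{lemma}\label{torus}
In Lemma \ref{clifford}, let $X$ be a group of Lie type in
characteristic $p\neq\ell$, with Borel subgroup $U_XT_X$. Then $T_X$
acts semisimply on $W^{U_X}$, by linear characters that all have the
same order. If $T_X\neq1$, then $W^{U_X}$ does not contain the regular
$\FF T_X$-module.
\end{lemma}

\begin{proof}
A constituent $\theta$ of $W|_X$ with $\theta^{U_X}\neq0$ is a quotient
of a principal series module $R_{T_X}^X\mu$. By Mackey's formula,
$\theta^{U_X}$ is a quotient of $\bigoplus_w\mu^w$, where $w$ runs over
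the Weyl group. Automorphisms of $X$ and of $\FF$ preserve the order of
$\mu$, so Lemma \ref{clifford}(i) applies.
\end{proof}

We shall also use that Harish-Chandra induction and restriction do not
depend on the parabolic subgroup \cite{HL}. For example, in the last
proof every $\mu^w$ occurs in $\theta^{U_X}$.

\section{Brauer characters of $G_2(q)$ and binary cubic forms}

In \S3 and \S4 we assume $q\geq5$ and $\ell\neq p$. Let $\alpha$ and
$\beta$ be the short and the long simple root,
$U_\gamma=\{x_\gamma(v)\}$ the root subgroups, and $B=UT$ the Borel
subgroup of $S$. Put
\begin{gather*}
Z=U_{3\alpha+2\beta},\qquad E=U_{3\alpha+\beta}Z,\\
Q=U_\beta U_{\alpha+\beta}U_{2\alpha+\beta}E,\qquad
Q_b=U_\alpha U_{\alpha+\beta}U_{2\alpha+\beta}E.
\end{gather*}
Then $P_a=N_S(Z)=QJ$ with $J=\langle T,U_{\pm\alpha}\rangle\cong
GL_2(q)$, and $P_b=N_S(E)$ has unipotent radical $Q_b$.

Complex characters are named as in \cite[Table I]{N}. In particular,
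$$X_{18}(1)=\tfrac16q(q-1)^2(q^2-q+1)<D<
X_{17}(1)=\tfrac12q(q-1)^2(q^2+q+1).$$
We quote three facts.
\begin{enumerate}
\item[(F1)] \cite[\S3]{N} There is a unique nontrivial irreducible
Brauer character $\pmin$ of least degree. If $p\neq3$, then
$|\pmin(1)-q^3|\leq1$, and the other nontrivial degrees are at least
$\min\{X_{18}(1),q^4-q^3+q^2\}$. If $p=3$, then $\pmin(1)=q^4+q^2+1$,
or $q^4+q^2$ when $\ell=2$, and the other nontrivial degrees are at
least $X_{18}(1)$.
\item[(F2)] \cite[Theorem 1.1 and its proof]{N} $\pmin$ is irreducible
on $SL_3^\epsilon(q)$ if $q\equiv-\epsilon\pmod3$, and is reducible on
every proper subfield subgroup.
\item[(F3)] \cite{CR,E,EY} $X_{19}$ takes the value $-D/(q^2-1)$ on
long root elements, and the value $-\epsilon$ on the regular elements
of a torus of order $q^2+\epsilon q+1$.
\end{enumerate}

Call a character of $S$ \emph{generic} if its restriction to $U$
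contains a linear character that is nontrivial on both $U_\alpha$ and
$U_\beta$.

\begin{lemma}\label{tables}
The non-generic irreducible Brauer characters of degree divisible by
$D$ are the reductions of $X_{19}$ and $\overline{X_{19}}$. For $q=5$,
the degrees below $650$ of non-generic irreducible Brauer characters
are $1$, $124$ and $280$.
\end{lemma}

\begin{proof}
We use the decomposition matrices of \cite{H,HS1,HS2,Sh1,Sh2,Sh3}; for
$\ell=2,3$ the degrees are tabulated in \cite[\S3]{N}. They show that
$\widehat{X_{19}}$ is irreducible. They also show that the reduction of
a generic complex irreducible character has just one constituent that
occurs in no non-generic complex irreducible character. That
constituent must be generic. So we need only the constituents of
non-generic complex characters. Apart from $1$ and the two characters
in the statement, their degrees are as follows.
\begin{itemize}
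\item Degrees of the other non-generic complex characters. Each is less
than $5D$ and has a factor $(q^2\pm q+1)/\gcd(3,q\mp1)\geq7$ that is
prime to $D$.
\item $X_{13}(1)-1$ and $X_{15}(1)-1$, which lie strictly between $D$
and $2D$.
\item $X_j(1)-1$ for $j=16,22$; $X_{32}(1)-1$ for $q\equiv1\pmod3$;
and, for $\ell=3$, the possible values of $\varphi_{14}(1)$ in
\cite[Table III]{N}. These are less than $D$.
\item $X_{33}(1)-X_{32}(1)$ for $q\equiv1\pmod3$, which is prime to $p$.
\end{itemize}
Both assertions follow.
\end{proof}

We write a binary cubic form over $\FF_q$ as a polynomial
$f=c_0+c_1x+c_2x^2+c_3x^3$, with a root at $\infty$ when $c_3=0$. Let
$\psi$ be the canonical additive character of $\FF_q$. The linear
characters of $Q/Z$ are
$$\psi_f:\ \prod_{i=0}^3x_{i\alpha+\beta}(v_i)\longmapsto
\psi\Bigl(\sum_{i=0}^3 c_iv_i\Bigr).$$
With suitable signs, $J$ acts on the forms by linear substitution
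twisted by $\det^{-1}$ (cf.\ \cite{GGS}). Thus $Z(J)$ permutes the
nonzero multiples of a form $f\neq0$ regularly, $J$ moves the roots
through $PGL_2(q)$, and $U_\alpha$ acts by translations. Table II
describes the five nonzero orbits, with $A=q(q-1)/6$.

Let $W$ be a nontrivial irreducible $\FF S$-module with Brauer
character $\varphi$, and let $W_f$ be the $\psi_f$-eigenspace of $Q$.
Put $m_0=\dim W_0=\dim W^Q$, and name the other dimensions as in the
table.

\begin{center}
{\sc Table II.} Orbits of nonzero cubic forms

\smallskip\small
\begin{tabular}{|l|c|c|c|c|}\hline
&&\multicolumn{3}{c|}{Number of forms}\\
Type of $f$&$\dim W_f$&all&$c_3=1$&$c_3=1$, $c_0=0$\\\hline
triple root&$m_1$&$q^2-1$&$q$&$1$\\
double root&$m_2$&$q(q^2-1)$&$q(q-1)$&$2(q-1)$\\
separable, $3$ rational roots&$e_3$&$A(q^2-1)$&$A(q-2)$&$\binom{q-1}2$\\
separable, $1$ rational root&$e_1$&$3A(q^2-1)$&$3Aq$&$3A$\\
irreducible&$e_0$&$2A(q^2-1)$&$2A(q+1)$&$0$\\\hline
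\end{tabular}
\end{center}

\smallskip
We have $W^Z=\bigoplus_fW_f$ and $W^E=\bigoplus_{c_3=0}W_f$. Each
nontrivial character of $E$ is trivial on exactly one of the $q+1$
conjugates of $Z$ in $E$. Therefore
\begin{equation}\label{EZ}
\dim W-\dim W^E=(q+1)(\dim W^Z-\dim W^E).
\end{equation}
Let $W_\lambda$ be the eigenspace of a nontrivial character $\lambda$
of $Z$. From \eqref{EZ} and Table II we get
\begin{gather}
\dim W_\lambda=q\sum_{c_3=1}\dim W_f,\label{lambda}\\
\begin{split}\label{dim}
\dim W={}&m_0+(q^3-1)m_1+q(q-1)(q^2+1)m_2\\
&+X_{18}(1)e_3+X_{17}(1)e_1+De_0.
\end{split}
\end{gather}
Put $u=\dim W^U$. Let $g_\alpha$, $g_\beta$ and $g$ be the
multiplicities in $W$ of a linear character of $U$ that is nontrivial
on $U_\alpha$ only, on $U_\beta$ only, and on both.

\begin{lemma}\label{mult}
\begin{enumerate}
\item[(i)] $m_0=u+(q-1)g_\alpha$, $m_1=g_\beta+(q-1)g$,
$m_2=g_\alpha+(q-1)g$, and $u\leq12$.
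\item[(ii)] $W_f\neq0$ for some $f\neq0$. Every element of prime order
in $J$ fixes a nonzero vector of $W$.
\item[(iii)] If $u=0$, then $g_\beta\leq2$. If $m_1=0$, then $u\leq6$.
If $m_1=m_2=0$, then $m_0=0$.
\item[(iv)] If $m_2=e_3=e_1=e_0=0$, then $p\neq3$ and $\varphi=\pmin$.
\item[(v)] The following are equivalent: $W^E=0$;
$m_1=m_2=e_3=e_1=0$; $\varphi$ is the reduction of $X_{19}$ or
$\overline{X_{19}}$. In this case $e_0=1$.
\end{enumerate}
\end{lemma}

\begin{proof}
(i) The first two equations come from decomposing $W_0$ and $W_1$ under
$U_\alpha$. Next, $U_\alpha$ permutes the $q$ spaces $W_{c_0+x}$
regularly. So $m_2$ is the multiplicity of a character of $Q_b$
supported on $U_{\alpha+\beta}$. The reflection $s_\beta$ turns this
into a character supported on $U_\alpha$, and the third equation
follows. The bound on $u$ follows from the proof of Lemma \ref{torus}.

(ii) As $E$ acts nontrivially, \eqref{EZ} gives $W^Z\neq W^E$. The
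group $J$ is faithful on each nonzero orbit of forms. So an element of
prime order permutes some nonzero spaces $W_f$ regularly.

(iii) If $u=0$, all composition factors of $W^{Q_b}$ are cuspidal
modules for $P_b/Q_b\cong GL_2(q)$. By Mackey's formula there are at
most two, so $g_\beta\leq2$. If $m_1=0$, then $W^{Q_b}=W^U$, and $P_b$
acts on this space through an abelian quotient. If it is nonzero, $W$
is a quotient of $\Ind_{P_b}^S\mu$ with $\mu$ linear. As $U$ has six
orbits on $S/P_b$, we get $u\leq6$. If also $m_2=0$, then $W^U=W^Q$ is
invariant under $\langle P_a,P_b\rangle=S$, and hence is zero.

(iv) Here $g_\alpha=g=0$, $m_0=u$ and $m_1=g_\beta$. If $u\neq0$, then
as in (iii), $W$ is a quotient of $\Ind_{P_a}^S\mu$ with $\mu$ linear.
Of the six $U$-orbits on $S/P_a$, three have point stabilizers
containing $U_\beta$. So $u\leq6$ and $g_\beta\leq3$. By (iii) these
bounds also hold if $u=0$. Now use \eqref{dim} with (F1) or, for $q=5$,
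with Lemma \ref{tables}.

(v) The first two conditions are equivalent by (iii). They imply the
third by \eqref{dim} and Lemma \ref{tables}. The third implies the
first by (F3), since $E\setminus\{1\}$ consists of long root elements.
\end{proof}

\section{Proof of the main result}

Applying an automorphism of $S$, we may take
$SL_3(q)=\langle U_{\pm\beta},U_{\pm(3\alpha+\beta)}\rangle$, with
Borel subgroup $U_LT_L=U_\beta E\cdot T$. We obtain $SU_3(q)$ by
twisting with $s_\alpha$ inside the algebraic Levi subgroup
corresponding to $J$. Then $T_L\leq J$ is cyclic of order $q^2-1$.

In both cases $Z\leq U_L\leq Q$. The character $\psi_f$ is trivial on
$U_L$ exactly when $f$ vanishes at the two points of
$\mathbb P^1(\FF_{q^2})$ fixed by $T_L$. The separable forms with this
property make up one regular $T_L$-orbit. They have three rational
roots if $\epsilon=+$. If $\epsilon=-$, they have one rational root,
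and they are the only nonzero forms with this property.

Suppose $Z(L)=1$, that is, $q\not\equiv\epsilon\pmod3$. Let $R\leq L$
be a torus of order $r=q^2+\epsilon q+1$. The nontrivial characters
$\mu$ of $R$, taken up to $\mu\mapsto\mu^{\epsilon q}$, give $(r-1)/3$
irreducible Deligne--Lusztig characters $\theta_\mu$ of $L$, of degree
$(q-\epsilon)^2(q+\epsilon)$.

\begin{lemma}\label{branch}
If $Z(L)=1$, then $X_{19}|_L=\overline{X_{19}}|_L$ is the sum of the
$(r-1)/3$ characters $\theta_\mu$.
\end{lemma}

\begin{proof}
We use the character table in \cite{SF}. The $\theta_\mu$ agree outside
the conjugates of $R\setminus\{1\}$ and have the same sum over
$R\setminus\{1\}$, where $X_{19}$ is constant by (F3). So they all have
the same multiplicity in $X_{19}|_L$. Their degrees add up to $D$, so
it suffices to show that one of them occurs.

By Lemma \ref{mult}(v), all constituents of $X_{19}|_L$ are cuspidal.
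For $\epsilon=+$ the $\theta_\mu$ are the only cuspidal characters. For
$\epsilon=-$ the others take the values $0$ or $-1$ on
$R\setminus\{1\}$, whereas $X_{19}$ takes the value $1$.
\end{proof}

\begin{lemma}\label{eight}
If $G=G_2(8).3$, then $N_G(B)/Q$ permutes the irreducible cubic forms
regularly.
\end{lemma}

\begin{proof}
The group and the set both have size $1176$, and $Z(J)$ supplies the
scalars. So it suffices to show that the $504$ maps
$\xi\mapsto a\xi^{2^i}+b$, with $a\in\FF_8^\times$, $b\in\FF_8$ and
$i$ mod $9$, act regularly on $\FF_{512}\setminus\FF_8$. The stabilizer
of $\xi$ meets $AGL_1(8)$ trivially, so it embeds in $\mathbb Z/9$. If
it is nontrivial, then $\xi^8=h\xi$ for some $h\in AGL_1(8)$. Then
$h^3\xi=\xi^{512}=\xi$, so $h^3=1$. As $|AGL_1(8)|=56$, we get $h=1$
and $\xi\in\FF_8$, a contradiction.
\end{proof}

For the rest of this section $V$ is as in Theorem \ref{main},
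$W=V\otimes\FF$ and $t=|G:S|$. Recall that
$\Aut(S)=S{:}\langle\tau\rangle$, where $\tau$ has order $n$ on $S$ if
$p\neq3$ and order $2n$ if $p=3$. The module $V$ is faithful.

\begin{theorem}[Reduction Theorem]\label{red}
Let $M$ be a maximal subgroup of $G$ such that $MS=G$ and $V|_M$ is
irreducible. Then $M_0=M\cap S$ is conjugate to $P_b$, or is
$SL_3^\epsilon(q){:}2$ with $q\not\equiv\epsilon\pmod3$.
\end{theorem}

\begin{proof}
The possibilities for $M_0$ are known from \cite{A2,Cp,K}; see
\cite[Tables 8.30, 8.41, 8.42]{BHR}. We exclude all those not in the
statement.

1) \emph{$M_0=P_a$, or $M_0=(SL_2(q)\circ SL_2(q)).2$ with $q$ odd, or
$M_0=SL_3^\epsilon(q){:}2$ with $q\equiv\epsilon\pmod3$.} Here $M$
normalizes $Z$, or a subgroup of $J$ of order $2$ or $3$. This subgroup
has nonzero fixed vectors by Lemma \ref{mult}(ii), contrary to Lemma
\ref{clifford}(i).

2) \emph{$M_0=SL_2(q)\times SL_2(q)$ with $q$ even.} The long root
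factor is normal in $M$ and has Borel subgroup $Z\cdot Z(J)$. By Lemma
\ref{mult}(ii), $W^Z$ contains the regular $Z(J)$-module. This
contradicts Lemma \ref{torus}.

3) \emph{$M_0=B$ with $p=3$.} Then $M$ interchanges $Z$ and
$Z'=U_{2\alpha+\beta}$, and $N_S(Z')=P_b$. The spaces $V^Z+V^{Z'}$ and
$V^Z\cap V^{Z'}$ are $M$-invariant, so $V=V^Z\oplus V^{Z'}$. Hence
$V^Z=[V,Z']$ is invariant under both $P_a$ and $P_b$, which is absurd.

4) \emph{$M_0$ is $PGL_2(q)$, $L_2(8)$, $L_2(13)$, $G_2(2)$ or
$2^3\cdot L_3(2)$ with $p\geq5$; or $J_1$ with $q=11$; or a torus
normalizer, of order at most $12(q+1)^2$, with $p=3$.} Lemma
\ref{bounds} gives $\dim V\leq t\,\bb(M_0)<\pmin(1)$.

5) \emph{$M_0={}^2G_2(q)$.} Then $M$ centralizes the involution
$\sigma\in\langle\tau\rangle$. If $t$ is even, then $\sigma\in G$ and
its fixed space is a proper nonzero $M$-submodule. So $t$ is odd and
$t\leq n$. Since $6\sqrt2\,n<q-1$, we have
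$$\dim V<\sqrt2\,nq^3(q-2)<q^3(q-1)(q-2)/6<X_{18}(1).$$
Thus $\varphi=\pmin$ by (F1).

As in \cite{NT}, we extend $W$ to $\Aut(S)$. Then $\sigma$ is a
nonscalar involution in $\End_M(W)$. For $\ell=2$ this contradicts
Lemma \ref{clifford}(iii). For $\ell\neq2$, a nonzero scalar multiple
$s$ of $\sigma$ is defined over $k$, since $\sigma$ intertwines two
absolutely irreducible $kS$-modules. Now $s^2$ is a scalar and $\dim V$
is odd. Taking determinants, we see that this scalar is a square in
$k$. The eigenspaces of $s$ then show that $V|_M$ is reducible.

6) \emph{$M_0=G_2(q_0)$, where $q=q_0^s$ and $s$ is prime.} A subscript
$0$ on a subgroup will denote its intersection with $M_0$. Following an
idea from \cite[\S3]{NT}, take a character $\lambda\neq1$ of $Z$ that
is trivial on $Z_0$. The irreducible characters of $Q$ above $\lambda$
vanish outside $Z(Q)$. If $p\neq3$, then $Z(Q)=Z$, so
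$W_\lambda^{Q_0}\neq0$. If $p=3$, then
$Z(Q)=Z\times U_{\alpha+\beta}U_{2\alpha+\beta}$. The group $J'$ fixes
$\lambda$ and is transitive on the nontrivial characters of the second
factor. So some character of $Z(Q)$ in $W_\lambda$ is trivial on
$Z(Q)\cap Q_0$, and again $W_\lambda^{Q_0}\neq0$.

Hence some irreducible summand of $V|_{M_0}$ is a quotient of a module
Harish-Chandra induced from an irreducible $kGL_2(q_0)$-module. Lemma
\ref{bounds}(i) gives
$$\dim V\leq t\cdot\frac{q_0^6-1}{q_0-1}\cdot\frac{q_0^2(q_0-1)}2
<\frac{tq_0^8}2 .$$
For $s\geq3$ this contradicts (F1). Let $s=2$. As in 5), $t$ is odd.
Thus $t\leq n/2$ and $\dim V<nq^4/4<X_{18}(1)$. By \eqref{dim},
$e_3=e_1=e_0=0$.

The restriction of $\psi_f$ to $Q_0$ is the character attached to the
trace of $f$ to $\FF_{q_0}$. Choose $\delta\neq0$ of trace zero and let
$f=\delta x^2(x-1)$. Then $\psi_f$ is trivial on $Q_0$, and $f$ has
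trivial stabilizer in $U_\alpha T$. If $m_2\neq0$, it follows that
$W^{U_0}$ contains the regular $T_0$-module. This contradicts Lemma
\ref{torus}, as $q_0\geq3$. So $m_2=0$, and Lemma \ref{mult}(iv) gives
$p\neq3$ and $\varphi=\pmin$. In particular $m_1=1$ and
$\dim W_\lambda=q^2$.

Each of the $q_0-1$ choices of $\lambda$ now contributes one regular
$Q_0/Z_0$-module to $W^{Z_0}$. The rest of $W^{Z_0}$ is $W^Z$. Consider
a form $cl^3\neq0$ with $l$ linear. Its trace is a multiple of $l^3$ if
the root of $l$ is defined over $\FF_{q_0}$, and is separable
otherwise. Hence a form over $\FF_{q_0}$ with a triple root has
multiplicity $2q_0-1$ in $W|_{M_0}$, and one with a double root has
multiplicity $q_0-1$. By Lemma \ref{clifford}(i), the length of
$W|_{M_0}$ divides both numbers. So $W|_{M_0}$ is irreducible, contrary
to (F2).
\end{proof}

\noindent{\bf Proof of Theorem \ref{main}.}
Suppose that $V|_H$ is irreducible, and let $M\geq H$ be a maximal
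subgroup of $G$. Theorem \ref{red} leaves three cases. In each of them
$G$ contains no graph automorphism, so $t$ divides $n$.

\medskip
{\bf Case 1}: $M=N_G(P_b)$.

Here $W^E=0$, so Lemma \ref{mult}(v) identifies $\varphi$. The module
$V|_M$ is induced from the $N_G(B)$-module $V^Z$, which is therefore
irreducible. Galois automorphisms multiply forms by scalars, as $Z(J)$
does. So $N_G(B)/Q$, of order $tq(q-1)^2$, is transitive on the
$q(q-1)^2(q+1)/3$ irreducible forms. Hence $q+1$ divides $3t$, which
forces $q=8$ and $t=3$.

Conversely, let $q=8$, $t=3$ and $W^E=0$. The characters $\psi_f$ take
the values $\pm1$. By Lemma \ref{eight}, $V^Z$ is the absolutely
irreducible module $\Ind_Q^{N_G(B)}\psi_f$, with $f$ irreducible. Its
nine $M$-conjugates have no character of $E$ in common. So
$V|_M=\Ind_Q^M\psi_f$ is absolutely irreducible.

It remains to show that $H=M$. As $H$ is irreducible on this monomial
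module, $M=HQ$. The image of $H$ in $M/Q_b\cong\Gamma L_2(8)$ thus has
index dividing $8$, so $M=HQ_b$. Put $Q_1=U_{2\alpha+\beta}E$. Then
$Q_b/Q_1$ is the natural module, which is irreducible over $\FF_2$.

Suppose $H\cap Q_b\leq Q_1$. Then $HQ_1/Q_1$ is a complement to
$Q_b/Q_1$. The scalars of order $7$ act without fixed points, so all
complements are $Q_b$-conjugate to the standard one. That one meets
$Q/Q_1$ in a group of order $8$, and $Q_b$ normalizes $Q$. Hence
$|HQ|=|M|/8$, a contradiction.

So $(H\cap Q_b)E$ covers $Q_b/Q_1$. It is normal in $M$, because
$Q_b/E$ is abelian. For $p=2$ we have
\begin{equation}\label{comm}
[x_\alpha(v),x_\beta(w)]\equiv
x_{\alpha+\beta}(vw)\,x_{2\alpha+\beta}(v^2w)\pmod E .
\end{equation}
Comparing $(v,w)$ with $(1,vw)$ shows that $(H\cap Q_b)E$ contains
$U_{2\alpha+\beta}$, so it equals $Q_b$. Since $E=Q_b'$, we get
$Q_b\leq H$ and $H=M$. This is (iii).

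\medskip
In the next two cases $M=N_G(L)$ and $Z(L)=1$. Let $N$ be the length of
$W|_L$, and let $\theta$ be one of its mutually conjugate constituents.
Let $c\leq1$ be the multiplicity in $\theta$ of a regular linear
character of $U_L$; these characters form a single $T_L$-orbit. We
shall prove:
\begin{equation}\label{goal}
\text{either $m_2=e_3=e_1=e_0=0$, or $m_1=m_2=e_3=e_1=0$.}
\end{equation}

\medskip
{\bf Case 2}: $L=SL_3(q)$.

Lemma \ref{torus} gives $e_3=0$. Let $b$ be the multiplicity in
$\theta$ of a linear character of $U_L$ that is nontrivial on just one
simple root subgroup. It does not matter which, since the two standard
Levi subgroups $GL_2(q)$ are conjugate. From Table II,
\begin{align*}
Nb&=m_1+2(q-1)m_2+3Ae_1,\\
Nc&=m_1+(q-2)m_2+3Ae_1+\tfrac13q(q+1)e_0.
\end{align*}
Thus $c=1$, and $b\leq2$ because $2(q-1)<3(q-2)$.

Suppose $m_2+e_1\neq0$. The group $E$ is the unipotent radical of a
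maximal parabolic subgroup of $L$. Let $C\leq T$ be the centre of its
Levi factor, of order $q-1$. Since $C$ acts faithfully on the
coefficient $c_1$, the space $W^E$ contains the regular $C$-module.

If $\theta$ has cuspidal support on $GL_2(q)$, then $C$ acts on
$\theta^E$ by a single character. So $C$ acts semisimply on $W^E$ by
characters of one order, which is impossible.

Hence $\theta$ is a quotient of a principal series module
$R_T^L(\mu_1,\mu_2,\mu_3)$. As $3\nmid q-1$, we may assume
$\mu_1\mu_2\mu_3=1$. By Mackey's formula, $C\cong\FF_q^\times$ acts
semisimply on $\theta^E$ through the characters $\mu_j^3$. It follows
that $\ell\nmid q-1$, that the $\mu_j$ are $1,\nu,\nu^{-1}$ for some
$\nu$, and that all nontrivial characters of $C$ have the order of
$\nu$. So $q-1$ is a prime greater than $3$ and the $\mu_j$ are
distinct. Then the principal series module is irreducible and $b=3$, a
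contradiction.

Therefore $m_2=e_1=0$. Now $b=0$ gives $m_1=0$, and $b\geq1$ gives
$e_0=0$. This proves \eqref{goal}.

\medskip
{\bf Case 3}: $L=SU_3(q)$.

Here $q\geq7$ and $A\geq7$ is an integer. Lemma \ref{torus} gives
$e_1=0$, so $W^{U_L}=W_0$. Put $a=\dim\theta^{U_L}$. A character
$\lambda\neq1$ of $Z$ has multiplicity $q(q-d)$ in $\theta$, for some
integer $d$. Table II and \eqref{lambda} show that $c=1$ and
\begin{equation}\label{su}
\begin{gathered}
Na=m_0,\qquad N=m_1+qm_2+Ae_3+2Ae_0,\\
Nd=qm_2+2Ae_3-2Ae_0.
\end{gathered}
\end{equation}
Hence $-1\leq d\leq2$, and $d=-1$ forces $m_1=m_2=e_3=0$. Assume that
\eqref{goal} fails. Then $d\in\{0,1,2\}$.

\smallskip
\emph{Suppose $a\geq1$.} By Lemma \ref{mult}(i),
$N\leq m_0\leq u+(q-1)m_2$. Thus
$$m_1+m_2+Ae_3+2Ae_0\leq12,$$
and so $e_0=0$. If $d=0$, then $m_2=e_3=0$ and \eqref{goal} holds. If
$d=2$, then $m_1=m_2=0$, and Lemma \ref{mult}(iii) gives $m_0=0$. So
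$d=1$. Then $m_1=Ae_3$, and the last inequality forces $m_1=e_3=0$.
Hence $g_\alpha=m_2\neq0$, $N=qm_2$ and $u\leq6$. From
$aqm_2\leq6+(q-1)m_2$ we get $a=1$.

Let $q$ be odd. The character $\mu$ of $T_L$ on $\theta^{U_L}$ is fixed
by the Weyl group of $L$, so $\mu^{q+1}=1$. Hence $Z(J)$ acts trivially
on $W_0$, which becomes a $PGL_2(q)$-module. By Lemma \ref{torus}, the
involution in the cyclic group $T_L/Z(J)$ acts on $W_0$ as a scalar.
Then $L_2(q)$ acts trivially and $g_\alpha=0$, a contradiction.

Let $q$ be even. The $P_b$-module $[W^E,U_{2\alpha+\beta}]$ is the sum
of the $W_f$ with $c_3=0\neq c_2$. It is nonzero because $m_2\neq0$.
Such an $f$ is separable if $c_1\neq0$, so $U_{\alpha+\beta}$ acts
trivially on this module. So does its conjugate $U_\alpha$, and by
\eqref{comm} so does $U_{2\alpha+\beta}$. This is a contradiction.

\smallskip
\emph{Suppose $a=0$.} Then $u=g_\alpha=0$ and $m_2=(q-1)g\leq m_1$. If
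$e_3=e_0=0$, then $m_2\neq0$, and \eqref{su} gives $0<Nd<N$. This is
impossible, so $N\geq A$.

By \cite{BM}, $\theta$ lies in a union of blocks labelled by a
semisimple $\ell'$-element $s$ of the dual group. If the order of $s$
does not divide $q+1$, then $s$ is regular, and $\theta$ is the
reduction of a character of degree $q^3+1$ or $(q+1)^2(q-1)$. These
have $a=2$ and $d=-1$ respectively. Hence $s^{q+1}=1$.

Now $\theta$ is the only irreducible Brauer character with label $s$
and $c=1$. So the number of its Galois conjugates divides
$h=|(\mathbb Z/(q+1))^\times|$. Its Schur index is $1$, since the
Gelfand--Graev representation is defined over the prime field. Lemma
\ref{clifford}(ii) gives $A\leq N\leq2nh$, and this leaves $q=7,9,16$.

In these cases $A=7,12,40$, and by Lemma \ref{clifford}(ii) $N$ divides
$8,16,128$ respectively. As $qm_2=6Ag\leq N<6A$, we have $g=m_2=0$.
Then $m_1\leq2$ by Lemma \ref{mult}(iii). By \eqref{su}, the odd part
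of $A$ divides $d$. So $d=0$, $e_3=e_0\geq1$ and $N=m_1+3Ae_0$. This is
incompatible with the values of $N$ just found, and \eqref{goal} is
proved.

\medskip
{\bf Conclusion in Cases 2 and 3.} By \eqref{goal} and Lemma
\ref{mult}, either $\varphi=\pmin$ and $q\equiv-\epsilon\pmod3$, or
$\varphi$ is the reduction of $X_{19}$ or $\overline{X_{19}}$.

We claim that $X=H\cap L$ equals $L$. Suppose not. If $O_p(X)\neq1$,
then $H$ normalizes a proper parabolic subgroup of $S$ by the
Borel--Tits theorem. Theorem \ref{red} and Case 1 then show that $H$
contains a conjugate of $P_b$, which is absurd. So $O_p(X)=1$. As
$Z(L)=1$, the list of maximal subgroups of $L$
\cite[Tables 8.3--8.6]{BHR} leaves three possibilities. We use
$\dim V\leq2n\,\bb(X)$.
\begin{itemize}
\item $X$ is a nonabelian subgroup of $GL_2^\epsilon(q)$ with
nontrivial centre. Then $Z(X)$ is cyclic and conjugate into
$T_L\leq J$. A subgroup of prime order in $Z(X)$ is normal in $H$,
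contrary to Lemma \ref{mult}(ii).
\item $X$ is abelian, or embeds in $PGL_2(q)$, $L_2(7)$,
$(q-\epsilon)^2{:}S_3$ or the Frobenius group $R{:}3$. Then
$\bb(X)\leq(q+1)^2$, but $2n(q+1)^2<q^3-1$.
\item $X\leq SL_3^\pm(q_0)$, where $q=q_0^s$, $s\geq2$ and $q_0\geq3$.
An abelian $p$-subgroup of order $q_0^2$ in $SL_3^\pm(q_0)$ gives
$\bb(X)<q_0^7$. If $s\geq3$, then $2nq_0^7<q^3-1$. If $s=2$, then
$\epsilon=+$ and $Z(L)=1$ force $p=3$, so $\dim V=D>2nq_0^7$.
\end{itemize}
Thus $L\leq H$. If $\varphi=\pmin$ we are in (i), where $V|_H$ is
absolutely irreducible by (F2).

Otherwise $\varphi|_L=\sum\widehat{\theta_\mu}$ by Lemma \ref{branch}.
The block of $\theta_\mu$ is labelled by the $\ell'$-part of $\mu$. By
Lemma \ref{clifford}(i) these labels all have the same order. So $r$ is
a prime or a power of $\ell$. If $r$ is a power of $\ell$, all the
$\widehat{\theta_\mu}$ coincide, and $\theta$, their only constituent
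with $c=1$, is Galois invariant. Then $(r-1)/3\leq N\leq2n$, which is
false.

So $r$ is a prime different from $\ell$. For any such $r$, the
$\theta_\mu$ have $\ell$-defect zero, and $W|_L$ is a multiplicity-free
sum of $(r-1)/3$ irreducible modules. Hence $V|_H$ is irreducible if
and only if $H\times\Aut(\FF/k)$ permutes them transitively. Since
$H=LN_H(R)$, this says that the images of $N_H(R)$ and $\Aut(\FF/k)$
generate the cyclic group $(\mathbb Z/r)^\times$. That is the condition
in (ii). It fails for $k=\FF$, because $|N_H(R):C_H(R)|\leq6n<r-1$.
\hfill$\Box$

\section{Small groups}

From now on modules are over $K$. We take subgroups and characters of
individual groups from \cite{Atlas1,Atlas2}, and the following
dimensions of basic modules from \cite{Lu}. For $p=2$ they are
$6,14,64$, and for $p=3$ they are $7,27$. For $p\geq5$ those up to $64$
are $7,14,27,64$, except that they are $7,14,26,38$ for $p=7$. For
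$p=11$ the further ones up to $209$ are $77,77,125,155$.

Let $\chi$ be the Brauer character of the $7$-dimensional Weyl module.
The Weyl modules of dimensions $14$, $27$ and $64$ have Brauer
characters
$$\chi_{14}=\wedge^2\chi-\chi,\qquad\chi_{27}=S^2\chi-1,\qquad
\chi_{64}=\chi\chi_{14}-\chi-\chi_{27}.$$

\begin{lemma}\label{small}
Let $H\leq\GG$ be as in rows $5$--$12$ of Table I and irreducible on
$\Lambda$. Then $H$ is irreducible on every module listed in its row.
\end{lemma}

\begin{proof}
\emph{Dimension $14$.} In rows 7--12, $H$ has an element $x$ of order
$3$ with $\chi(x)=1$, so $\chi_{14}(x)=-1$. For $L_2(13)$, $U_3(3)$,
$J_1$ and $J_2$, every irreducible Brauer character of degree less than
$14$ is nonnegative at $x$. For $2^3\cdot L_3(2)$, the normal subgroup
$2^3$ has no nonzero fixed vectors on the module, and the faithful
characters of degree $7$ take the value $1$ at $x$. So $\chi_{14}|_H$
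is irreducible.

\emph{$U_3(3)$ and $G_2(2)$, $p\geq5$.} Here $\chi$ restricts to the
rational character of $U_3(3)$ of degree $7$. The formulae above show
that $\chi_{27}$ restricts to the Steinberg character. This is
irreducible for $p\neq7$ and has constituents of degrees $1$ and $26$
for $p=7$. They also show that $\chi_{64}$ restricts to the sum of the
two characters of degree $32$, which $G_2(2)$ interchanges.

\emph{$J_1$.} The irreducible Brauer characters of degree less than
$64$ have degrees $1,7,14,27,49,56$. On elements of order $7$ the first
three are nonnegative, while $\chi_{27}$ is $-1$. So $\chi_{27}$ is
irreducible. The linear function
$\eta\mapsto\eta(1)-9\eta(2A)+32\eta(3A)$ takes the values
$24,48,0,0,72,120$ on these six characters, and vanishes on
$\chi_{64}$. As $64$ is not a sum of terms $14$ and $27$, $\chi_{64}$
is irreducible.

By the linkage principle we have the decompositions of $\GG$-modules
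$$7\otimes7=1\oplus7\oplus14\oplus27,\qquad
14\otimes14=1\oplus14\oplus27\oplus77\oplus77'.$$
Let $y\in H$ have order $11$, and write $[j]$ for a Jordan block of
size $j$. By Green correspondence with the subgroup $11{:}10$, $y$ acts
on $\Lambda$ as $[7]$. Up to free summands,
$[7]\otimes[7]=[1]+[3]+[5]+[7]$. So, up to free summands, $y$ acts on
$14$ as $[3]$ and on $27$ as $[5]$. Since $[3]\otimes[3]=[1]+[3]+[5]$,
the modules $77$ and $77'$ are projective for $H$. They have no nonzero
$H$-fixed vectors, because $14$ is irreducible. So they lift to complex
characters without trivial constituent. All nontrivial complex degrees
are at least $56$, so these characters are irreducible, of defect zero.

\emph{$J_2$.} The irreducible Brauer degrees are
$1,6,6,14,14,36,64,64,84,160$, and characters of equal degree are
algebraically conjugate. On the classes $1A,3A,3B,7A$, those of degree
at most $64$ take the values
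\begin{gather*}
v_1=(1,1,1,1),\quad v_6=(6,-3,0,-1),\quad v_{14}=(14,5,-1,0),\\
v_{36}=(36,9,0,1),\quad v_{64}=(64,-8,-2,1).
\end{gather*}
The modules of dimensions $64$, $36$ and $84$ in row 12 give $v_{64}$,
$v_{36}$ and $(84,-15,0,0)$. The first is not a sum of vectors $v_j$ of
smaller degree. For the other two, the only such expressions are
$2v_1+v_6+2v_{14}$ and $2v_1+3v_6+v_{64}$. Both contain $v_6$ an odd
number of times, which is impossible for a rational character. The
character of degree $36$ is clearly rational. So is that of degree
$84$: its values on elements of order $5$ are $-6$ and $-1$, and it
vanishes on elements of order $15$.
\end{proof}

\section{Results in the defining characteristic}

\begin{lemma}\label{collide}
If $V$ and $V'$ are basic, then $V\otimes V'$ is reducible. Hence
$V^{[i]}\otimes V'^{[j]}$ is reducible over $\GG_m$ when
$i\equiv j\pmod m$.
\end{lemma}

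\begin{proof}
Let $\mathfrak a$ be the Lie algebra of $\GG$ if $p\neq3$, and its
short root ideal if $p=3$. It is a nontrivial irreducible self-dual
module and acts nontrivially on $V$ and $V'$. So $\End_K(V)$ and
$\End_K(V')$ both contain $K\oplus\mathfrak a$, and therefore
$\dim\End_\GG(V\otimes V')\geq2$.
\end{proof}

The next lemma follows from the classifications in \cite{Gh,T}. We
include a short proof.

\begin{lemma}\label{posdim}
Let $V$ be basic. Proper parabolic subgroups and the subgroup
$A_1\tilde A_1$ are reducible on $V$. If $\bA.2$ is irreducible on $V$,
then $p=2$ and $V=\Lambda$. If $p\geq7$ and the principal $PGL_2(K)$ is
irreducible on $V$, then $V=\Lambda$.
\end{lemma}

\begin{proof}
A unipotent radical has nonzero fixed vectors. The Weyl group of
$A_1\tilde A_1$ has order $4$, so it is not transitive on the extremal
weights of $V$.

For $p\geq5$, $V$ has the same set of weights as the corresponding Weyl
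module \cite{Pr}. So for $p\neq3$, zero is a weight of $V$ unless $p=2$
and $V=\Lambda$. If zero is a weight, then $Z(\bA)$, of order $3$, has
nonzero fixed vectors. For $p=3$, $\bA$ itself has nonzero fixed
vectors on $\Lambda$ and on $L(2\omega_1)=S^2\Lambda/K$.

Finally, let $p\geq7$ and $V\neq\Lambda$. Then $\alpha$ and $\beta$ are
weights of $V$, and they agree on a maximal torus of the principal
$PGL_2(K)$. But irreducible $PGL_2(K)$-modules have one-dimensional
weight spaces.
\end{proof}

\noindent{\bf Proof of Theorem \ref{defining}.}
The pairs in rows 1--3 are irreducible by Steinberg's tensor product
theorem \cite{St}. For row 2, note that $\Lambda|_H$ has prime
dimension, and so is a twist of a restricted module. For row 3, note
that $\Lambda$ and $L(2\omega_1)$ restrict to the self-dual irreducible
$\tA$-modules of highest weights $(1,1)$ and $(2,2)$. Row 4 needs no
proof, and Lemma \ref{small} covers the rest.

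Conversely, let $V|_H$ be irreducible. Then $H$ is irreducible on each
$V_i^{[i]}$. Choose $m$ minimal such that $H\leq\GG_m$ up to conjugacy.
If $H=\GG_m$, then Lemma \ref{collide} gives row 1. Otherwise $H$ lies
in a maximal subgroup of $\GG_m$ that is not conjugate to a smaller
$\GG_{m'}$. By \cite{Cp,K}, \cite{Atlas1} and Lemma \ref{posdim}, $H$
lies in one of the following groups.

1) \emph{$\bA.2$, $p=2$.} Every $V_i$ is $\Lambda$, which splits into
two summands over $\bA$. As $V|_{\bA}$ has length at most $2$, we get
$|I|=1$ and row 4.

2) \emph{The principal $PGL_2(K)$, $p\geq7$.} Every $V_i$ is $\Lambda$.
By Dickson's list of subgroups, $H$ is $L_2(p^e)$ or $PGL_2(p^e)$. If
$i\equiv j\pmod e$, then $\Lambda^{[i]}\cong\Lambda^{[j]}$ over $H$,
and their tensor product is reducible. This gives row 2.

3) \emph{$\tA.2$, $p=3$.} Odd powers of $\tau$ map this group to
$\bA.2$, so every $i\in I$ is even. As $\dim V$ is odd, $H_1=H\cap\tA$
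is irreducible on $V$. So $H_1$ lies in no proper parabolic subgroup.
It is not monomial, since monomial subgroups have irreducible degrees
at most $6$. It does not lie in $SO_3(K)$, which has repeated weights
on both basic modules. By \cite[Tables 8.3--8.6]{BHR}, $H_1$ is
$L_2(7)$ or $SL_3^\pm(3^e)$. In the first case $V=\Lambda$ and we have
row 5 or 6. In the second case $H_1$ is conjugate into $\GG_{2e}$, and
Lemma \ref{collide} gives row 3.

4) \emph{For odd $p$, one of $2^3\cdot L_3(2)$, $L_2(8)$, $L_2(13)$
$(p\neq13)$, $G_2(2)$ $(p\geq5)$, $J_1$ $(p=11)$.} These groups are
irreducible on $\Lambda$, and the last two lie in $\GG_1$. Lemma
\ref{collide} and a comparison of their Brauer degrees with the
dimensions in \S5 leave only the modules in Table I.

We turn to their proper subgroups. The faithful irreducible degrees of
$2^3\cdot L_3(2)$ are multiples of $7$, and an irreducible subgroup
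must be transitive on the nontrivial characters of $2^3$. As the
extension does not split, the proper irreducible subgroups are $2^3{:}7$
and $2^3{:}7{:}3$. In $G_2(2)$, a proper subgroup other than $U_3(3)$
lies in $PGL_2(7)$ or is a $\{2,3\}$-group of order at most $432$. In
the latter case its degrees are prime to $7$ and less than $21$, so it
is reducible. The proper subgroups of $PGL_2(7)$, $L_2(8)$, $L_2(13)$
and $J_1$ with an irreducible degree of at least $7$ are $L_2(7)$,
$2^3{:}7$, $2^3{:}7{:}3$ and $L_2(11)$. These groups and $PGL_2(7)$
have all degrees below $14$, so $V=\Lambda$. Finally, $U_3(3)$ has all
degrees at most $32$. So $(H,V)$ is in Table I.

5) \emph{For $p=2$, one of $U_3(3)$, $L_2(13)$, $J_2$, all contained in
$\GG_2$.} For these groups themselves, Lemma \ref{collide} and the
Brauer degrees again leave only the modules in Table I.

Suppose that a subgroup irreducible on $V$ has a nontrivial elementary
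abelian normal subgroup. The latter has odd order, so it lies in a
maximal torus. Its normalizer then lies in $A_1\tilde A_1$ or $\bA.2$,
according to the root system of its centralizer, and we are in 1).
Descending through maximal subgroups, the only further groups to
consider are $PGL_2(7)$, $L_2(7)$ and $A_5$. Their Brauer degrees leave
only row 5.
\hfill$\Box$

\medskip
\noindent{\bf Proof of Theorem \ref{auto}.}
Write $S=\GG_m$, $H_0=H\cap S$, $t=|G:S|$ and $d=m/t$. Take $V|_S$ as
in \eqref{tensor}, with $0\in I\subseteq\mathbb Z/m$. Since it is
$\tau^d$-invariant,
$$V|_S=Y\otimes Y^{[d]}\otimes\dots\otimes Y^{[(t-1)d]}$$
for an irreducible module $Y$. The restrictions of these factors to
$H_0$ are $H$-conjugate.

Suppose that $V$ is irreducible over $H$ and reducible over $H_0$. Then
$V|_{H_0}$ is a sum of $s$ irreducible modules of equal dimension,
where $s>1$ divides $t$. As $2^t>t$, the module $Y|_{H_0}$ is
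irreducible. So $(H_0,Y)$ is in Table I.

\emph{Rows $1$--$3$.} As $H_0$ is irreducible on each $V_i^{[i]}$, the
condition in the table can fail for $V$ only because two indices
$i\neq j$ are congruent. Then $V_i^{[i]}\otimes V_j^{[j]}$ is reducible
over $H_0$. The same holds for every translate of the pair $\{i,j\}$ by
a multiple of $d$.

If $i\not\equiv j\pmod d$, these $t$ pairs are disjoint, and
$V|_{H_0}$ has length at least $2^t$. If $i\equiv j\pmod d$, then
$V_i=V_j$, and each of these products has a one-dimensional composition
factor. We can choose at least $t/3$ disjoint pairs. So $V|_{H_0}$ has
a composition factor of dimension at most
$\dim V/36^{t/3}<\dim V/t$. Both conclusions are impossible.

\emph{Rows $5$--$12$.} The number $(\dim Y)^t/s$ is an irreducible
Brauer degree of $H_0$, so it is at most $209$. Hence it is $98$, or
$p=2$ and it is $18$ or $72$. None of these degrees occurs.

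\emph{Row $4$.} Put $H_1=H_0\cap\bA$ and write
$\Lambda|_{\bA}=N\oplus N^*$. The length of $V|_{H_1}$ is at least
$2^t$ and at most $2t$. So $t=2$, and the four $9$-dimensional summands
of $(N\oplus N^*)\otimes(N\oplus N^*)^{[d]}$ are irreducible over
$H_1$. In particular $H_1$ is primitive on $N$.

The two constituents of $V|_{H_0}$ have $H$-conjugate kernels, both
contained in $Z(\bA)$. But $Z(\bA)$ acts trivially on exactly one of
them. So $H_1\cap Z(\bA)=1$. By \cite[Tables 8.3--8.6]{BHR}, $H_1$ is a
simple group $SL_3^\pm(2^e)$, and thus $H_1=H_0'$ is normal in $H$. By
Steinberg's theorem the four summands are pairwise non-isomorphic, so
$H/H_1$ permutes them regularly.

Let $h\in H\setminus H_0$. As $H_1$-modules, $N^h$ is $N^{[d]}$ or its
dual, and so $N^{h^2}\cong N^{[m]}$. This module is $N$ or $N^*$. If it
were $N$, then $h$ would fix the summand $N\otimes N^h$. Hence
$N^{[m]}\cong N^*$. This means that $H_1=SU_3(2^e)$, that $m$ is an odd
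multiple of $e$, and that $\bA\cap S=SU_3(q)$. As $m$ is even,
$SU_3(q)$ has trivial centre. Its subgroups $SU_3(2^e)$ are therefore
self-normalizing and conjugate, and $H=N_G(H_1)$.

Conversely, take $H_1=SU_3(2^e)\leq SU_3(q)$ with $m/e$ odd, and let
$t=2$, $\dim V=36$ and $H=N_G(H_1)$. Then $d\equiv e/2\pmod e$, so the
four summands are irreducible and pairwise non-isomorphic. Since
$N^{h^2}\cong N^{[m]}\cong N^*$, the element $h$ permutes them
cyclically. Thus $V$ is irreducible over $H$ and has two summands over
$H\cap S$.
\hfill$\Box$

\begin{thebibliography}{Atlas2}

\bibitem[A1]{A1} M. Aschbacher, On the maximal subgroups of the finite
classical groups, {\it Invent. Math.} {\bf76} (1984), 469--514.

\bibitem[A2]{A2} M. Aschbacher, Chevalley groups of type $G_2$ as the
group of a trilinear form, {\it J. Algebra} {\bf109} (1987), 193--259.

\bibitem[Atlas1]{Atlas1} J. H. Conway, R. T. Curtis, S. P. Norton,
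R. A. Parker and R. A. Wilson, {\it Atlas of Finite Groups}, Clarendon
Press, Oxford, 1985.

\bibitem[Atlas2]{Atlas2} C. Jansen, K. Lux, R. Parker and R. Wilson,
{\it An Atlas of Brauer Characters}, Clarendon Press, Oxford, 1995.

\bibitem[BS]{BS} M. Benard and M. Schacher, The Schur subgroup II,
{\it J. Algebra} {\bf22} (1972), 378--385.

\bibitem[BHR]{BHR} J. N. Bray, D. F. Holt and C. M. Roney-Dougal,
{\it The Maximal Subgroups of the Low-Dimensional Finite Classical
Groups}, Cambridge University Press, 2013.

\bibitem[BM]{BM} M. Brou\'e and J. Michel, Blocs et s\'eries de Lusztig
dans un groupe r\'eductif fini, {\it J. Reine Angew. Math.} {\bf395}
(1989), 56--67.

\bibitem[CR]{CR} B. Chang and R. Ree, The characters of $G_2(q)$,
{\it Symposia Mathematica} {\bf13} (1974), 395--413.

\bibitem[CW]{CW} A. M. Cohen and D. B. Wales, Finite subgroups of
$G_2(\mathbb C)$, {\it Comm. Algebra} {\bf11} (1983), 441--459.

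\bibitem[Cp]{Cp} B. N. Cooperstein, Maximal subgroups of $G_2(2^n)$,
{\it J. Algebra} {\bf70} (1981), 23--36.

\bibitem[E]{E} H. Enomoto, The characters of the finite Chevalley group
$G_2(q)$, $q=3^f$, {\it Japan. J. Math.} {\bf2} (1976), 191--248.

\bibitem[EY]{EY} H. Enomoto and H. Yamada, The characters of
$G_2(2^n)$, {\it Japan. J. Math.} {\bf12} (1986), 325--377.

\bibitem[GGS]{GGS} W. T. Gan, B. Gross and G. Savin, Fourier
coefficients of modular forms on $G_2$, {\it Duke Math. J.} {\bf115}
(2002), 105--169.

\bibitem[Gh]{Gh} S. Ghandour, Irreducible disconnected subgroups of
exceptional algebraic groups, {\it J. Algebra} {\bf323} (2010),
2671--2709.

\bibitem[H]{H} G. Hiss, On the decomposition numbers of $G_2(q)$,
{\it J. Algebra} {\bf120} (1989), 339--360.

\bibitem[HS1]{HS1} G. Hiss and J. Shamash, $3$-blocks and $3$-modular
characters of $G_2(q)$, {\it J. Algebra} {\bf131} (1990), 371--387.

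\bibitem[HS2]{HS2} G. Hiss and J. Shamash, $2$-blocks and $2$-modular
characters of the Chevalley groups $G_2(q)$, {\it Math. Comp.} {\bf59}
(1992), 645--672.

\bibitem[HL]{HL} R. B. Howlett and G. I. Lehrer, On Harish-Chandra
induction and restriction for modules of Levi subgroups,
{\it J. Algebra} {\bf165} (1994), 172--183.

\bibitem[K]{K} P. B. Kleidman, The maximal subgroups of the Chevalley
groups $G_2(q)$ with $q$ odd, the Ree groups ${}^2G_2(q)$, and their
automorphism groups, {\it J. Algebra} {\bf117} (1988), 30--71.

\bibitem[LS]{LS} M. W. Liebeck and G. M. Seitz, Subgroups of
exceptional algebraic groups which are irreducible on an adjoint or
minimal module, {\it J. Group Theory} {\bf7} (2004), 347--372.

\bibitem[Lu]{Lu} F. L\"ubeck, Small degree representations of finite
Chevalley groups in defining characteristic, {\it LMS J. Comput. Math.}
{\bf4} (2001), 135--169.

\bibitem[N]{N} H. N. Nguyen, Irreducible restrictions of Brauer
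characters of the Chevalley group $G_2(q)$ to its proper subgroups,
{\it J. Algebra} {\bf320} (2008); arXiv:0910.4994.

\bibitem[NT]{NT} H. N. Nguyen and P. H. Tiep, with an appendix by
F. Himstedt, Cross characteristic representations of ${}^3D_4(q)$ are
reducible over proper subgroups, {\it J. Group Theory} {\bf11} (2008);
arXiv:0910.4888.

\bibitem[Pr]{Pr} A. A. Premet, Weights of infinitesimally irreducible
representations of Chevalley groups over a field of prime
characteristic, {\it Math. USSR-Sb.} {\bf61} (1988), 167--183.

\bibitem[Se]{Se} G. M. Seitz, Cross-characteristic embeddings of finite
groups of Lie type, {\it Proc. London Math. Soc.} {\bf60} (1990),
166--200.

\bibitem[Sh1]{Sh1} J. Shamash, Brauer trees for blocks of cyclic defect
in the groups $G_2(q)$ for primes dividing $q^2\pm q+1$,
{\it J. Algebra} {\bf123} (1989), 378--396.

\bibitem[Sh2]{Sh2} J. Shamash, Blocks and Brauer trees in the groups
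$G_2(q)$ for primes dividing $q\pm1$, {\it Comm. Algebra} {\bf17}
(1989), 1901--1949.

\bibitem[Sh3]{Sh3} J. Shamash, Blocks and Brauer trees for the groups
$G_2(2^k)$, $G_2(3^k)$, {\it Comm. Algebra} {\bf20} (1992), 1375--1387.

\bibitem[SF]{SF} W. A. Simpson and J. S. Frame, The character tables
for $SL(3,q)$, $SU(3,q^2)$, $PSL(3,q)$, $PSU(3,q^2)$, {\it Canad. J.
Math.} {\bf25} (1973), 486--494.

\bibitem[St]{St} R. Steinberg, Representations of algebraic groups,
{\it Nagoya Math. J.} {\bf22} (1963), 33--56.

\bibitem[T]{T} D. M. Testerman, Irreducible subgroups of exceptional
algebraic groups, {\it Mem. Amer. Math. Soc.} {\bf75} (1988), no.~390.

\bibitem[W]{W} H. N. Ward, On Ree's series of simple groups,
{\it Trans. Amer. Math. Soc.} {\bf121} (1966), 62--89.

\end{thebibliography}
\end{document}
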